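\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Av}{\mathsf A}
\newcommand{\G}{\mathsf G}
\newcommand{\kk}{\mathsf k}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Spectral measures and their optimal Fourier decay]{Spectral measures on prescribed sets\\ and their optimal Fourier decay}
\author{Claude}
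\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Spectral measures, Salem sets, Fourier dimension, Riesz bases, Fourier frames}

\begin{abstract}
We determine how much Fourier decay is compatible with a basis of exponentials when the support is prescribed. For every compactly supported measure on $\R^d$ of Fourier dimension $s>0$, there is a spectral measure with the same support and Fourier dimension at least $2s/3$. The constant $2/3$ is optimal for every $d$ and every $0<s\le d$. In particular, some Salem sets carry no Salem spectral measure. For Riesz bases and Fourier frames we find the optimal Fourier dimension on each compact set. We also show that spheres are supports of Salem spectral measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compactly supported Borel probability measure $\mu$ on $\R^d$, write $\wh\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$. Its {\bf Fourier dimension} is
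\[
\dim_F\mu=\sup\Big\{t\in[0,d]:\ \sup_{\xi\in\R^d}(1+|\xi|)^{t/2}|\wh\mu(\xi)|<\infty\Big\}.
\]
The supremum of $\dim_F\mu$ over the probability measures on a compact set $E$ is denoted by $\dim_FE$. It never exceeds the Hausdorff dimension $\dim_HE$, and $E$ is a {\bf Salem set} when the two agree \cite{Sal}. A {\bf Salem measure} is one whose Fourier dimension equals the Hausdorff dimension of its support. A measure $\mu$ is {\bf spectral} if $L^2(\mu)$ has an orthonormal basis of exponentials $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$.

Fractal spectral measures were discovered by Jorgensen and Pedersen \cite{JP}, and for a long time none of the known examples had any Fourier decay. Recently Lai, Shi and Xie \cite{LSX} constructed Moran measures of every dimension $0<s\le d$ that are both Salem and spectral (see also \cite{FWZ}). Their sets are designed for this purpose: each digit set is a complete system of residues. The usual measures on other Salem sets behave in the opposite way. The surface measure of a sphere has no Fourier frame \cite{ILLW}, and Li and Liu \cite{LL} found Salem measures without frames among random Cantor measures, Brownian images and Diophantine constructions. These results do not tell us whether the obstacle lies in the set or only in the measure chosen on it.

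\medskip
{\bf (Qu 1):} Which compact sets carry a spectral measure with power Fourier decay, and how fast can the decay be? Does every Salem set carry a Salem spectral measure?
\medskip

Our main theorem shows that spectrality costs at most one third of the Fourier dimension, and that on some sets it costs exactly that.

\begin{theorem}\label{thm:main}
Let $0<s\le d$.
\begin{enumerate}
\item For every compactly supported probability measure $\nu$ on $\R^d$ with $\dim_F\nu=s$, there is a spectral measure $\mu$ with the same support as $\nu$ and
\[
\dim_F\mu\ge \tfrac23\,s .
\]
\item There is a compact Salem set $E\subset\R^d$ of dimension $s$ such that every probability measure on $E$ that is spectral, or merely has a Fourier frame, has Fourier dimension at most $\frac23 s$.
\end{enumerate}
\end{theorem}

Part (1) requires no regularity or arithmetic structure of the support. Thus a compact set carries a spectral measure with power decay as soon as it carries any measure with power decay.

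\subsection{Riesz bases and Fourier frames.}
The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a {\bf Fourier frame} for $\mu$ if $\sum_\lambda|\wh{f\mu}(\lambda)|^2\asymp\|f\|_{L^2(\mu)}^2$ for $f\in L^2(\mu)$. It is a {\bf Riesz basis} with bounds $A,B>0$ if it is complete and
\[
A\sum|c_\lambda|^2\le\Big\|\sum c_\lambda e_\lambda\Big\|^2_{L^2(\mu)}\le B\sum|c_\lambda|^2
\]
for all finite sums. Every Riesz basis is a frame. For these weaker notions we can answer {\bf (Qu 1)} set by set. The answer involves the best Frostman exponent available along a sequence of scales,
\[
\alpha(\nu)=\limsup_{r\to0}\frac{\log\sup_x\nu(B(x,r))}{\log r}.
\]

\begin{theorem}\label{thm:riesz}
Let $\nu$ be a compactly supported probability measure on $\R^d$, let $s=\min\{\dim_F\nu,\alpha(\nu)\}>0$, and let $0<\eps<1$. There is a probability measure $\mu$ with the same support as $\nu$ and $\dim_F\mu\ge s$ that has a Riesz basis of exponentials with bounds $1\pm\eps$. Moreover, for every non-empty compact set $E$,
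\begin{equation}\label{eq:formula}
\sup_{\mu\text{ has a frame}}\dim_F\mu
=\sup_{\mu\text{ has a Riesz basis}}\dim_F\mu
=\sup_{\nu}\,\min\{\dim_F\nu,\alpha(\nu)\},
\end{equation}
where $\mu$ and $\nu$ range over the probability measures on $E$.
\end{theorem}

The upper bound for frames in \eqref{eq:formula} is a criterion of Li and Liu \cite{LL}, based on \cite{ILLW} and \cite{Shi}. What is new is that their criterion is the only obstruction. For example, the Ahlfors regular Salem measures of \cite{Shm} can be replaced, without changing their supports, by Salem measures with Riesz bases. We do not know whether the supremum over spectral measures is also given by \eqref{eq:formula}. Theorem \ref{thm:main} gives its optimal lower bound in terms of $\dim_FE$ alone.

\subsection{Curved hypersurfaces.}
Li and Liu \cite{LL} observed that a circular arc carries a Salem spectral measure, and that the same recipe on a spherical cap is no longer Salem in high dimensions. Our method applies to the whole sphere in every dimension, with no loss.

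\begin{theorem}\label{thm:sphere}
Let $d\ge2$. The boundary of every smooth convex body in $\R^d$ with positive Gaussian curvature is the support of a Salem spectral measure.
\end{theorem}

\subsection{Outline of the proof.}
As in Kaufman's construction \cite{Kau}, we multiply $\nu$ by a sequence of smooth densities that oscillate faster and faster. At each step we add finitely many frequencies so that one more test function is almost in their span. Section \ref{Sec2} reduces the existence statements to this step.

In Section \ref{Sec3} we first carry out the step on the product of the support with an auxiliary torus, where orthogonality can be arranged exactly. We then substitute linear functions of $x$ for the torus variables. Suppose that $|\wh\nu(\xi)|\lesssim|\xi|^{-t/2}$ and that about $J$ frequencies of size at most $N$ are added. With randomly chosen phases, the Fourier transform changes by about $J^{-1/2}$. The substitution also disturbs orthogonality. The new frequencies lie in a progression, so only about $J$ Fourier coefficients need to be corrected, and the correction changes the Fourier transform by about $JN^{-t}$. The two errors balance at $J=N^{2t/3}$.

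The main difficulty is that the correction is small only in $L^2$, whereas the measure must stay positive. In Section \ref{Sec4} we remove the cells of the torus on which the error is large. We then keep only the frequencies that annihilate a random subspace over a finite field, each of whose cosets contains few removed cells. This is an instance of linear hashing, for which see \cite{ADMPT,DD}. In Section \ref{Sec5} a larger subspace gives approximate orthogonality with $J$ close to $N^t$, which proves Theorem \ref{thm:riesz}. Section \ref{Sec6} constructs the sets in Theorem \ref{thm:main}(2).

\section{Preliminaries}\label{Sec2}

From now on $|\cdot|$ is the maximum norm, $\br\xi=1+|\xi|$, $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. The distance from $y$ to $0$ in a torus is $\|y\|$. The degree of a trigonometric polynomial is the largest $|j|$ among its frequencies $j$. We write $\sigma(\phi)=\int\phi\,d\sigma$.

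Let $\nu$ be a probability measure with compact support $X$. After a translation and a dilation we may assume that $X\subset(0,1)^d$. A function is {\bf smooth} if it is $C^\infty$ near $X$. A probability measure is {\bf admissible} if it equals $w\nu$ with $w$ smooth and positive on $X$.

We use two standard facts about measures on $X$. A bound $O(\br\xi^{-\gamma})$ for the Fourier transform is preserved when the measure is multiplied by a smooth function. Such a bound holds on $\R^d$ once it holds on $\Z^d$ (see \cite[Lemma 9.A.4]{Wol}).

We also use the Plancherel--P\'olya inequality. Let $P$ be a trigonometric polynomial on $\T^D$ of degree at most $CQ$, and suppose that every cube of side $1/Q$ contains at most $C$ of the points $\vt_i$. Then
\begin{equation}\label{eq:PP}
\sum_i|P(\vt_i)|\le C'(C,D)\,Q^D\|P\|_1 .
\end{equation}
Indeed, $P=P*V$ for a kernel satisfying $|V(\vt)|\lesssim Q^D(1+Q\|\vt\|)^{-D-1}$.

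\subsection{Reduction to one step}
For a finite set $\Lambda$, let $\G_\sigma(\Lambda)$ be the Gram matrix of $\{e_\lambda\}_{\lambda\in\Lambda}$ in $L^2(\sigma)$. Let $\operatorname{dist}_\sigma(f,\Lambda)$ be the distance in $L^2(\sigma)$ from $f$ to the span of these functions.

\begin{definition}\label{def:ext}
The measure $\nu$ has the {\bf exact extension property of order $\beta$} if the following holds. For every admissible $\sigma$, finite $\Lambda\subset\Z^d$, smooth $f$ and $\eps>0$, there are an admissible $\sigma'$ and a finite set $\Lambda\subset\Lambda'\subset\Z^d$ such that
\begin{enumerate}
\item[(E1)] $|\wh{\sigma'}(\eta)-\wh\sigma(\eta)|\le\eps\br\eta^{-\beta}$ for all $\eta\in\Z^d$;
\item[(E2)] $\operatorname{dist}_{\sigma'}(f,\Lambda')<\eps$;
\item[(E3)] $\G_{\sigma'}(\Lambda')=\G_\sigma(\Lambda)\oplus I$.
\end{enumerate}
In the {\bf approximate extension property}, the two sides of (E3) may differ by $\eps$ in operator norm.
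\end{definition}

\begin{lemma}\label{lem:iterate}
Let $0<s\le\dim_F\nu$. If $\nu$ has the exact extension property of every order $0<\beta<s/2$, then there is a spectral measure $\mu$ with support $X$ and $\dim_F\mu\ge s$. Under the approximate property the same holds with a Riesz basis, whose bounds are as close to $1$ as we wish, in place of an orthonormal basis.
\end{lemma}

\begin{proof}
Let $0<\beta_n\uparrow s/2$, let $(f_n)$ be a dense sequence of smooth functions in $C(X)$, and let $(B_n)$ list the rational open balls meeting $X$. Start with $\sigma_1=\nu$, $\Lambda_1=\{0\}$ and any $0<\eps_0<1$.

Given $\sigma_n$ and $\Lambda_n$, choose $0<\eps_n\le\eps_{n-1}/2$ so small that every probability measure $\rho$ on $X$ with $\sup_{\Z^d}|\wh\rho-\wh{\sigma_n}|\le2\eps_n$ satisfies
\begin{equation}\label{eq:open}
\rho(B_n)>0\quad\text{and, if } n\ge2,\quad \operatorname{dist}_\rho(f_{n-1},\Lambda_n)<\eps_{n-1}.
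\end{equation}
This is possible because these conditions are weak-$*$ open and hold for $\sigma_n$. Apply the extension property of order $\beta_n$ to $\sigma_n,\Lambda_n,f_n,\eps_n$ to obtain $\sigma_{n+1}$ and $\Lambda_{n+1}$.

By (E1), the $\sigma_n$ converge weakly to a probability measure $\mu$ on $X$, and $|\wh\mu-\wh{\sigma_n}|\le2\eps_n\br\eta^{-\beta_n}$ on $\Z^d$. Since $\dim_F\sigma_n\ge s$, we get $\dim_F\mu\ge2\beta_n$ for all $n$. Also $\mu$ satisfies \eqref{eq:open} for all $n$. Hence its support is $X$, and the exponentials with frequencies in $\bigcup\Lambda_n$ are complete in $L^2(\mu)$.

For $k\ge n$, the matrix $\G_{\sigma_k}(\Lambda_n)$ is a principal submatrix of $\G_{\sigma_k}(\Lambda_k)$. It therefore equals $I$ in the exact case, and is within $\eps_0$ of $I$ in the approximate case. Letting $k\to\infty$ completes the proof.
\end{proof}

\subsection{A completion lemma}
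The next lemma will let us write a given function, up to a small error, as a normalized sum of orthogonal characters.

\begin{lemma}\label{lem:complete}
Let $g$ be smooth, let $0<\kappa<1$, and let $K>4\max_X|g|^2$ be a multiple of $4$. There is a strictly positive function
\[
\Omega(x,\theta)=\sum_{n\in\Z^K}\omega_n(x)e(n\cdot\theta)\qquad\text{on } X\times\T^K,
\]
with finitely many terms, smooth coefficients and $\omega_0=1$, such that for $k\ne l$
\begin{equation}\label{eq:moments}
\int e(\theta_k)\Omega(x,\theta)\,d\theta=\frac{\kappa g(x)}{\sqrt K},\qquad
\int e(\theta_k-\theta_l)\Omega(x,\theta)\,d\theta=\kappa^2\,\frac{|g(x)|^2-1}{K-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $2g/\sqrt K=a+ib$ with $a,b$ real. Let $z_1,\dots,z_K$ list each of the four smooth unimodular functions
\[
a\pm i\sqrt{1-a^2},\qquad ib\pm\sqrt{1-b^2}
\]
exactly $K/4$ times. Then $\sum_kz_k=\sqrt K g$, and so $\sum_{k\ne l}z_k\overline{z_l}=K(|g|^2-1)$.

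Let $p>0$ be a trigonometric polynomial on $\T$ with $\wh p(0)=1$ and $\wh p(\pm1)=\kappa$. A convex combination of $1$ and a Fej\'er kernel will do. Write $z_k=e(\zeta_k)$ and average over the permutations $\pi$ of $\{1,\dots,K\}$:
\[
\Omega(x,\theta)=\frac1{K!}\sum_\pi\prod_{k=1}^Kp\big(\theta_k-\zeta_{\pi(k)}(x)\big).
\]
The coefficients are polynomials in the $z_k$ and $\overline{z_k}$, so they are smooth. The two integrals equal $\frac\kappa K\sum z_k$ and $\frac{\kappa^2}{K(K-1)}\sum_{k\ne l}z_k\overline{z_l}$.
\end{proof}

\subsection{Random subspaces over finite fields}
Let $q$ be prime. For a subspace $Z\subset\F_q^m$, let $\Av_Z$ be the operator that averages a function over its translates by the elements of $Z$.

\begin{lemma}\label{lem:hash}
Let $Z$ be the span of $u$ independent uniformly distributed vectors in $\F_q^m$. Let $a:\F_q^m\to[0,\infty)$ have mean $\bar a$. For every integer $R\ge1$,
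\[
\Ex\ q^{-m}\sum_{b\in\F_q^m}\big(\Av_Za(b)\big)^R\le\big(\bar a+q^{R-u}\max a\big)^R .
\]
\end{lemma}

\begin{proof}
The left side equals $\Ex\prod_{i=1}^Ra(M(s_i))$, where $M:\F_q^u\to\F_q^m$ is a uniformly random affine map and $s_1,\dots,s_R$ are independent uniform points of $\F_q^u$. Condition on $s_l$ and $M(s_l)$ for $l<i$. With probability at most $q^{R-u}$, the point $s_i$ lies in the affine span of its predecessors. Otherwise $M(s_i)$ is uniformly distributed. So the $i$-th factor has conditional expectation at most $\bar a+q^{R-u}\max a$.
\end{proof}

\section{The key construction on a torus}\label{Sec3}

\subsection{The parameters}
Fix $\beta>0$ and $t>2\beta$ such that $\wh\nu(\xi)=O(\br\xi^{-t/2})$. Let $\sigma,\Lambda,f,\eps$ be as in Definition \ref{def:ext}, and put $c=\operatorname{dist}_\sigma(f,\Lambda)$. If $c=0$ we take $\sigma'=\sigma$ and $\Lambda'=\Lambda$. Otherwise write $f=f_0+cg$, where $f_0$ is a combination of the $e_\lambda$ with $\lambda\in\Lambda$, and
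\[
\sigma(|g|^2)=1,\qquad \sigma(g\,\overline{e_\lambda})=0\quad(\lambda\in\Lambda).
\]
Apply Lemma \ref{lem:complete} with $c^2(2-2\kappa)<\eps^2$ and with $K$ a multiple of $4\cdot d!$.

Consider the real span of the real and imaginary parts of the functions $1$, $g$, $|g|^2$, $e_\lambda$, $e_{\lambda-\lambda'}$ on $X$, where $\lambda,\lambda'\in\Lambda$. Let $(v_a)$ be a real basis of this space that is orthonormal in $L^2(\sigma)$. Let $\mathcal F$ be the finite family consisting of $1$ and all products $v_a\omega_n$ and $v_av_{a'}$.

Next take a large multiple $R\ge K+8$ of $d!$, and then a prime $q$ that tends to infinity. Put
\[
m=R^2,\qquad D=K+m,\qquad Q=\lceil q^{1+1/m}\rceil,\qquad J=Q^D .
\]
For large $q$ we have $q^m\le J\le q^{m+R}$.

Let $d'=d$, except in the proof of Theorem \ref{thm:sphere}, where $d'=d-1$. Let $\ell$ be an integer comparable to a positive power of $q$, to be specified later. Label the coordinates of $j\in\Z^D$ as $j_{i,r}$ with $1\le i\le d'$ and $0\le r<D/d'$. Define $L:\Z^D\to\Z^{d'}\times\{0\}\subset\Z^d$ and $N$ by
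\[
L(j)_i=\ell\sum_r j_{i,r}(11Q)^r,\qquad N=\ell\,(11Q)^{D/d'} .
\]
The map $L$ is injective on $\{|j|\le5Q\}$ and sends this set into $\ell\Z^d\cap[-N,N]^d$. Let $\Pi:\R^d\to\T^D$ be the homomorphism with $e(j\cdot\Pi x)=e(L(j)\cdot x)$.

In Sections \ref{Sec3}--\ref{Sec5}, the constants in $\lesssim$ and $\asymp$ may depend on $R$ and on the data fixed before it, but not on $q$. We write $A\lessapprox B$ if $A\lesssim q^{CR}B$, where $C$ depends only on $d$ and $t$. A function $h$ on $\Z^d$ is {\bf negligible} if, for each sufficiently large $R$,
\[
\sup_{\eta\in\Z^d}\br\eta^\beta|h(\eta)|\to0\qquad\text{as } q\to\infty .
\]
Since $N\ge q^{R^2/d}$, we have $q^{CR}\le N^{Cd/R}$. So $h$ is negligible whenever $|h(\eta)|\lessapprox(N+|\eta|)^{-\beta'}$ for a fixed $\beta'>\beta$. To prove (E1) it suffices to show that $\wh{\sigma'}-\wh\sigma$ is negligible.

For a smooth $\phi$ and a trigonometric polynomial $\Psi$ on $\T^D$ of degree at most $5Q$, the Fourier transform of $\phi\cdot(\Psi\circ\Pi)\,\sigma$ is
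\begin{equation}\label{eq:bracket}
[\phi,\Psi](\eta):=\sum_j\wh\Psi(j)\,\wh{\phi\sigma}(\eta-L(j)).
\end{equation}
At $\eta=0$ this becomes
\begin{equation}\label{eq:transfer}
\int\phi\cdot(\Psi\circ\Pi)\,d\sigma=\int_{\T^D}\Psi\cdot\big(\sigma(\phi)+F_\phi\big),
\qquad F_\phi(\vt):=\sum_{0<|j|\le5Q}\wh{\phi\sigma}(L(j))\,e(j\cdot\vt).
\end{equation}

\subsection{The model measure}
Write $\vt=(\theta,y)\in\T^K\times\T^m$. We identify $\F_q^m$ with $(q^{-1}\Z/\Z)^m\subset\T^m$ and let it act on the variable $y$. For $b\in\F_q^m$ put $C_b=b+[0,1/q)^m$.

Let $Z\subset\F_q^m$ be a subspace of dimension $u$, to be chosen later, and put
\[
\delta=q^{(u-m)/2}.
\]
The distinct sets $C_b+Z$ partition $\T^m$ into {\bf blocks} of measure $\delta^2$. Let $\mathcal J$ be the set of $j\in\Z^D$ such that $|j|\le Q$ and $e(j\cdot\vt)$ is $Z$-invariant. Then $\#\mathcal J\lesssim Jq^{-u}\lessapprox\delta^{-2}$. Let $\mathcal A$ consist of those $j\in\mathcal J$ whose component in $\Z^K$ is a standard basis vector. The enlarged frequency set will be
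\[
\Lambda'=\Lambda\cup L(\mathcal A).
\]
The union is disjoint for large $q$, because $\ell\to\infty$.

Let $\kk\ge0$ be a trigonometric polynomial on $\T^m$ of degree at most $Q$ with
\[
\int\kk=1,\qquad \kk(y)\lesssim_A Q^m(1+Q\|y\|)^{-A}\quad\text{for every } A .
\]
One can normalize $|\sum_j\chi(j/Q)e(j\cdot y)|^2$, where $0\ne\chi\in C_c^\infty((-\frac12,\frac12)^m)$. Given a map $\psi:\T^m\to\T^K$ that is constant on blocks, define
\[
\Phi_n(\theta,y)=e(n\cdot\theta)\,\big(e(n\cdot\psi)*\kk\big)(y),
\]
\[
W(x,\vt)=\sum_n\omega_n(x)\Phi_n(\vt)=\int\Omega\big(x,\theta+\psi(y')\big)\kk(y-y')\,dy' .
\]
Here and below $n$ runs over the finitely many indices with $\omega_n\not\equiv0$. We have $\Phi_0=1$, $|\Phi_n|\le1$ and $W\ge\min\Omega>0$. For large $q$ the frequencies of $\Phi_n$ lie in $\mathcal J$. The {\bf model measure} on $X\times\T^D$ is $d\varrho=W\,d\sigma\,d\vt$.

\begin{lemma}\label{lem:model}
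The marginal of $\varrho$ on $X$ is $\sigma$. In $L^2(\varrho)$ the characters $e(j\cdot\vt)$, $j\in\mathcal A$, are orthonormal, and they are orthogonal to every $e_\lambda(x)$ with $\lambda\in\Lambda$. Some combination $T$ of these characters satisfies
\[
\|T\|_{L^2(\T^D)}\le1,\qquad \|g-T\|^2_{L^2(\varrho)}=2-2\kappa+O(q/Q).
\]
\end{lemma}

\begin{proof}
Put $\varphi_k=e(\psi_k)*\kk$. We have $\int W\,d\theta=1$, and \eqref{eq:moments} gives, for $k\ne l$,
\begin{align*}
\int e(\theta_k)W\,d\theta&=\kappa K^{-1/2}g(x)\,\overline{\varphi_k(y)},\\
\int e(\theta_k-\theta_l)W\,d\theta&=\kappa^2\,\frac{|g(x)|^2-1}{K-1}\,\big(e(\psi_l-\psi_k)*\kk\big)(y).
\end{align*}
The orthogonality relations follow from $\sigma(g\overline{e_\lambda})=0$ and $\sigma(|g|^2-1)=0$.

Let $T=K^{-1/2}\sum_ke(\theta_k)\varphi_k(y)$ and $\gamma=K^{-1}\sum_k\|\varphi_k\|_2^2\le1$. The squared norm of $T$ is $\gamma$ in both $L^2(\T^D)$ and $L^2(\varrho)$, and $\int T\bar g\,d\varrho=\kappa\gamma$. Since $\psi$ is constant on each $C_b$,
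\[
\|\varphi_k-e(\psi_k)\|_1\lesssim\int q\|y\|\,\kk(y)\,dy\lesssim q/Q .
\]
Thus $\gamma=1+O(q/Q)$.
\end{proof}

Let $\mathcal P$ be the space of real $Z$-invariant trigonometric polynomials on $\T^D$ of degree at most $2Q$. Suppose that $\sigma'$ satisfies
\begin{equation}\label{eq:match}
\int v_a\cdot(P\circ\Pi)\,d\sigma'=\int v_a(x)P(\vt)\,d\varrho\qquad\text{for all $a$ and all } P\in\mathcal P .
\end{equation}
The entries of $\G_{\sigma'}(\Lambda')$, and the integral of $|g-T\circ\Pi|^2$, are complex combinations of the integrals on the left. So Lemma \ref{lem:model} and the choice of $\kappa$ show that \emph{\eqref{eq:match} implies {\rm(E2)} and {\rm(E3)} for large $q$.}

\subsection{The random phases}
We now choose $\psi$.

\begin{proposition}\label{prop:random}
Suppose that $\delta\lessapprox N^{-\beta'}$ for a fixed $\beta'>\beta$, and that
\begin{equation}\label{eq:bessel}
\sum_{j\in\mathcal J}|\wh{\omega_n\sigma}(\eta-L(j))|^2\lesssim1\qquad\text{for all $n$ and all } \eta\in\Z^d .
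\end{equation}
Then $\psi$ can be chosen so that, for every $n\ne0$, the function $[\omega_n,\Phi_n]$ is negligible and
\begin{equation}\label{eq:random2}
|\wh{\Phi_nF_\phi}(j)|\lessapprox\delta\|F_\phi\|_2\qquad(\phi\in\mathcal F,\ |j|\le2Q).
\end{equation}
\end{proposition}

\begin{proof}
Give $\psi$ independent uniformly distributed values $\psi_O$ on the blocks $O$. For $\Gamma\in L^2(\T^D)$ we have $\int\Phi_n\Gamma=\sum_Oe(n\cdot\psi_O)c_O$, where
\[
c_O=\int_O\Big(\iint e(n\cdot\theta)\Gamma(\theta,y)\kk(y-y')\,d\theta\,dy\Big)dy' .
\]
The function in parentheses has $L^2$ norm at most $\|\Gamma\|_2$. Hence $\sum|c_O|^2\le\delta^2\|\Gamma\|_2^2$. For $n\ne0$ the terms have mean zero, so Hoeffding's inequality gives
\[
\mathbb P\Big(\Big|\int\Phi_n\Gamma\Big|>A\,\delta\|\Gamma\|_2\Big)\le4e^{-A^2/4}.
\]
We use this with $A=\log N$ for the $O(J)$ functions $\Gamma=F_\phi\,e(-j\cdot\vt)$. For each $\eta\in\Z^d$, we also use it with $A=\log(N+|\eta|)$ and
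\[
\Gamma=\Gamma_{n,\eta}=\sum_{j\in\mathcal J}\wh{\omega_n\sigma}(\eta-L(j))\,e(-j\cdot\vt).
\]
As $J\le N^d$, the total probability of failure tends to $0$. Fix $\psi$ for which no failure occurs. Then \eqref{eq:random2} holds.

By \eqref{eq:bracket}, $[\omega_n,\Phi_n](\eta)=\int\Phi_n\Gamma_{n,\eta}$. If $|\eta|\le2N$, then $\delta\|\Gamma_{n,\eta}\|_2\lessapprox N^{-\beta'}$ by \eqref{eq:bessel}. If $|\eta|>2N$, then
\[
\delta\|\Gamma_{n,\eta}\|_2\lesssim\delta(\#\mathcal J)^{1/2}|\eta|^{-t/2}\lessapprox|\eta|^{-t/2}.
\]
Both $\beta'$ and $t/2$ exceed $\beta$, so $[\omega_n,\Phi_n]$ is negligible.
\end{proof}

\subsection{The exact correction}
Let $S$ be the orthogonal projection of $L^2(\T^D)$ onto the complex span of $\mathcal P$. It is $\Av_Z$ followed by a cubical partial sum operator, so its norm on $L^\infty$ is $\lesssim(\log q)^D$.

\begin{proposition}\label{prop:exact}
Let $U$ be a trigonometric polynomial on $\T^D$ of degree at most $Q$ with $0<U\le1$. Put $\Delta_\phi=(U-1)\sigma(\phi)+UF_\phi$, and suppose that
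\begin{equation}\label{eq:small}
\|\Av_Z\Delta_\phi\|_\infty\lesssim1/q\qquad(\phi\in\mathcal F).
\end{equation}
Then for large $q$ and every $\psi$ there are $H_a\in\mathcal P$ such that
\begin{equation}\label{eq:H}
H_a=-S\Big(\sum_n\Phi_n\Delta_{v_a\omega_n}+\sum_{a'}H_{a'}\Delta_{v_av_{a'}}\Big),
\qquad \|H_a\|_2\lesssim\max_{\phi\in\mathcal F}\|\Delta_\phi\|_2 .
\end{equation}
The measure
\[
d\sigma'(x)=U(\Pi x)\Big(W(x,\Pi x)+\sum_av_a(x)H_a(\Pi x)\Big)\,d\sigma(x)
\]
is admissible and satisfies \eqref{eq:match}. Moreover,
\begin{equation}\label{eq:difference}
\wh{\sigma'}-\wh\sigma=\sum_{n\ne0}[\omega_n,\Phi_n]+\sum_n[\omega_n,(U-1)\Phi_n]+\sum_a[v_a,UH_a].
\end{equation}
\end{proposition}

\begin{proof}
If $\Psi$ is $Z$-invariant, then $S(\Psi\Delta_\phi)=S(\Psi\,\Av_Z\Delta_\phi)$. By \eqref{eq:small}, the linear part of the system in \eqref{eq:H} has norm $\lesssim(\log q)^D/q$ in the supremum norm and $\lesssim1/q$ in the $L^2$ norm. Its constant term is real, since the terms with indices $n$ and $-n$ are conjugate. That term has supremum norm $\lesssim(\log q)^D/q$ and $L^2$ norm $\lesssim\max\|\Delta_\phi\|_2$. The Neumann series therefore gives a solution in $\mathcal P$ with the stated $L^2$ bound and with $\|H_a\|_\infty\to0$. As $W\ge\min\Omega$, the density of $\sigma'$ is positive for large $q$.

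Let $P\in\mathcal P$. The polynomials $PU\Phi_n$ and $PUH_{a'}$ have degree at most $5Q$, and $U\cdot(\sigma(\phi)+F_\phi)=\sigma(\phi)+\Delta_\phi$. By \eqref{eq:transfer} and the orthonormality of the $v_a$, the left side of \eqref{eq:match} equals
\[
\int P\sum_n\sigma(v_a\omega_n)\Phi_n+\int P\Big(H_a+\sum_n\Phi_n\Delta_{v_a\omega_n}+\sum_{a'}H_{a'}\Delta_{v_av_{a'}}\Big).
\]
The first integral is the right side of \eqref{eq:match}, and the second vanishes by \eqref{eq:H}. Since $1$ is in the span of the $v_a$, it also follows that $\sigma'$ has mass one. Expanding the density gives \eqref{eq:difference}.
\end{proof}

\section{Construction of the spectral measures}\label{Sec4}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $0<\beta<s/3$. By Lemma \ref{lem:iterate}, applied with $2s/3$ in place of $s$, it suffices to prove the exact extension property of order $\beta$. Choose $3\beta<t<s$, so that $t<d$. In Section \ref{Sec3} take
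\[
\ell=\big\lceil q^{3m/(2t)}J^{-1/d}\big\rceil\ge q^{(m/2-R)/d},\qquad\text{and put}\qquad\tau=q^{-m/2}.
\]
Then
\begin{equation}\label{eq:sizes}
N\asymp q^{3m/(2t)},\qquad \tau\asymp N^{-t/3},\qquad JN^{-t}\lesssim q^R\tau\le1 .
\end{equation}

\emph{Step 1: a lattice sum.} For $\eta\in\Z^d$, let $j_\eta$ minimize $|\eta-L(j)|$ over $|j|\le5Q$. We claim that
\begin{equation}\label{eq:lattice}
\sum_{|j|\le5Q,\ j\ne j_\eta}\br{\eta-L(j)}^{-t}\lesssim J(N+|\eta|)^{-t}.
\end{equation}
This is clear if $|\eta|>2N$. Otherwise the points $L(j)$ in the sum are $\ell$-separated, and their distances from $\eta$ lie between $\ell/2$ and $3N$. Since $t<d$, the sum is then $\lesssim\ell^{-t}(N/\ell)^{d-t}\asymp JN^{-t}$.

By \eqref{eq:sizes} and \eqref{eq:lattice}, the bound \eqref{eq:bessel} holds for every $Z$. Taking $\eta=0$ gives
\begin{equation}\label{eq:F2}
\|F_\phi\|_2^2\lesssim q^R\tau\qquad(\phi\in\mathcal F).
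\end{equation}

\emph{Step 2: removing the bad cells.} Call $b\in\F_q^m$ {\bf bad} if $|F_\phi(\theta,y)|>1/q$ for some $\phi\in\mathcal F$, some $\theta$, and some $y$ with $\|y-b\|\le2/q$. Let $\mathcal B$ be the set of bad $b$. Choose one such point $(\theta,y)$ for each $b\in\mathcal B$, and apply \eqref{eq:PP} to $\sum_\phi|F_\phi|^2$. This gives $q^{-2}\#\mathcal B\lesssim Jq^R\tau$, and hence
\begin{equation}\label{eq:bad}
q^{-m}\#\mathcal B\lesssim q^{2R+2}\tau .
\end{equation}
Define the following function of $y$:
\[
U=\Big(\sum_{b\notin\mathcal B}\mathbf 1_{C_b}\Big)*\kk .
\]
Since $\kk>0$ almost everywhere, $0<U\le1$. By \eqref{eq:bad},
\begin{equation}\label{eq:U}
\|1-U\|_2^2\le\|1-U\|_1\lessapprox\tau .
\end{equation}
If $|F_\phi(\theta,y)|>1/q$, then every cube $C_b$ within distance $1/q$ of $y$ has $b\in\mathcal B$. In that case $U(y)\le\int_{\|y'\|\ge1/q}\kk\lesssim_Aq^{-A}$ for every $A$. As $|F_\phi|\lesssim J$ everywhere, we conclude that $\|UF_\phi\|_\infty\lesssim1/q$.

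\emph{Step 3: choosing the subspace.} Apply Lemma \ref{lem:hash} to $\mathbf 1_{\mathcal B}$ with $u=2R+2$. Since $m/R=R\ge8$, some subspace $Z$ of dimension at most $u$ satisfies
\[
\max\Av_Z\mathbf 1_{\mathcal B}\le q^{R}\big(q^{-m}\#\mathcal B+q^{-R-2}\big)\lesssim q^{3R+2-R^2/2}+q^{-2}\lesssim1/q .
\]
Enlarging $Z$ preserves this bound, so we may assume that $\dim Z=u$. Translation by $Z$ permutes the cubes $C_b$ and commutes with convolution. Thus $0\le\Av_Z(1-U)\lesssim1/q$, and \eqref{eq:small} holds. Also $\delta=q^{R+1}\tau\lessapprox N^{-t/3}$.

We can now choose $\psi$ by Proposition \ref{prop:random}, and then $H_a$ and $\sigma'$ by Proposition \ref{prop:exact}. Properties (E2) and (E3) hold, and the first sum in \eqref{eq:difference} is negligible. It remains to treat the other two sums.

\emph{Step 4: the Fourier coefficients of the correction.} We have $\Delta_\phi-F_\phi=(U-1)(\sigma(\phi)+F_\phi)$. By \eqref{eq:F2}, \eqref{eq:U}, \eqref{eq:H} and the Cauchy--Schwarz inequality,
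\[
\|\Delta_\phi\|_2^2\lessapprox\tau,\qquad \|\Delta_\phi-F_\phi\|_1\lessapprox\tau,\qquad \|H_a\|_2^2\lessapprox\tau .
\]
Take the $j$-th Fourier coefficient in \eqref{eq:H}, where $j$ is a frequency of $\mathcal P$. Each product $H_{a'}\Delta_{v_av_{a'}}$ has $L^1$ norm $\lessapprox\tau$. Replacing $\Delta_{v_a\omega_n}$ by $F_{v_a\omega_n}$ costs $\lessapprox\tau$. After this replacement, the terms with $n\ne0$ are $\lessapprox\tau$ by \eqref{eq:random2}, and the term with $n=0$ is $\wh{F_{v_a}}(j)$. We also have $\|(U-1)H_a\|_1\lessapprox\tau$.

Consequently each $\Psi$ of the form $UH_a$ or $(U-1)\Phi_n$ satisfies
\begin{equation}\label{eq:Psi}
\|\Psi\|_2^2\le\tau',\qquad |\wh\Psi(0)|\le\tau',\qquad |\wh\Psi(j)|\lesssim\tau'+|L(j)|^{-t/2}\quad(0<|j|\le5Q)
\end{equation}
for some $\tau'\lessapprox\tau$.

\emph{Step 5: the decay.} Let $\phi$ be one of the $\omega_n$ or $v_a$. In \eqref{eq:bracket}, separate the term $j=j_\eta$ and apply the Cauchy--Schwarz inequality and \eqref{eq:lattice} to the rest:
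\[
|[\phi,\Psi](\eta)|\lesssim|\wh\Psi(j_\eta)|\,\br{\eta-L(j_\eta)}^{-t/2}+\|\Psi\|_2\,J^{1/2}(N+|\eta|)^{-t/2}.
\]
By \eqref{eq:sizes} and \eqref{eq:Psi}, the second term is
\[
\lessapprox\tau\Big(\frac N{N+|\eta|}\Big)^{t/2}\lesssim(N+|\eta|)^{-t/3}.
\]
Since $|L(j_\eta)|\le N$, the same bound holds for $\tau'\br{\eta-L(j_\eta)}^{-t/2}$. The remaining contribution occurs only when $j_\eta\ne0$. Then $|L(j_\eta)|\ge\ell$, and
\[
|L(j_\eta)|^{-t/2}\br{\eta-L(j_\eta)}^{-t/2}\lesssim\ell^{-t/6}\br\eta^{-t/3}.
\]
As $t/3>\beta$ and $\ell\to\infty$, all three contributions are negligible. This proves (E1).
\end{proof}

On a hypersurface the error $F_\phi$ can be made so small that the correction costs nothing.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $X$ be the hypersurface, with unit normal $(\mathbf n_1,\dots,\mathbf n_d)$. Let $\nu$ be the surface measure multiplied by $\exp(-1/\mathbf n_d^2)$ and normalized. The Gauss map is a diffeomorphism, so $\{\mathbf n_d=0\}$ is nowhere dense and $\nu$ has support $X$. By stationary phase \cite[Chapter VIII]{Ste}, we can take $t=d-1$ in Section \ref{Sec3}.

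For $i<d$, the vector field $\partial_i-(\mathbf n_i/\mathbf n_d)\partial_d$ is tangent to $X$. It sends $\xi\cdot x$ to $\xi_i$ whenever $\xi_d=0$. Its derivatives grow at most like powers of $1/|\mathbf n_d|$, while the density of $\nu$ vanishes to infinite order on $\{\mathbf n_d=0\}$. Repeated integration by parts therefore gives, for smooth $\phi$ and admissible $\sigma$,
\[
|\wh{\phi\sigma}(\xi)|\lesssim_A\br\xi^{-A}\qquad\text{for every $A$ and all } \xi\in\R^{d-1}\times\{0\}.
\]

Let $0<\beta<t/2$. Take $d'=d-1$, $\ell=q$, $Z=\{0\}$ and $U=1$. Then $\Delta_\phi=F_\phi$, and $\|F_\phi\|_\infty\lesssim_Aq^{-A}$ for every $A$. So \eqref{eq:small} holds. If $P$ has frequencies in $\mathcal J$, then \eqref{eq:transfer} gives
\begin{equation}\label{eq:dual}
\int|P\circ\Pi|^2\,d\sigma=\int|P|^2(1+\Av_ZF_1)\le2\|P\|_2^2,
\end{equation}
which implies \eqref{eq:bessel} by duality. Since $N^{d-1}\asymp q^{d-1}J$, we also have $\delta=q^{-m/2}\lessapprox N^{-t/2}$.

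Thus Propositions \ref{prop:random} and \ref{prop:exact} apply. In \eqref{eq:difference}, the first sum is negligible and the second vanishes. The third is negligible because $\|H_a\|_2\lesssim_Aq^{-A}$ and
\[
|[v_a,H_a](\eta)|\lesssim J\,\|H_a\|_2\,N^{t/2}\br\eta^{-t/2}.
\]
Lemma \ref{lem:iterate} now gives a spectral measure with support $X$ and Fourier dimension $d-1$.
\end{proof}

\section{Riesz bases and Fourier frames}\label{Sec5}

We begin with the criterion of Li and Liu \cite[Section 2.2]{LL}, and recall its short proof.

\begin{lemma}\label{lem:LL}
If $\mu$ has a Fourier frame, then $\dim_F\mu\le\alpha(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha(\mu)<a<t<\dim_F\mu$ and that $\{e_\lambda\}_{\lambda\in\Lambda}$ is a frame. For every small $r$, some ball $B$ of radius $r$ has $\mu(B)\ge r^a$. If $|\lambda|\le c_d/r$, then $|\wh{\mathbf 1_B\mu}(\lambda)|\ge\mu(B)/2$. The upper frame bound for $\mathbf 1_B$ shows that $\Lambda$ has $O(r^{-a})$ such elements. Hence $\sum_{\lambda\ne0}|\lambda|^{-t}<\infty$. But by \cite[Theorem 1.3]{ILLW}, this sum diverges for every frame of a measure with $\wh\mu(\xi)=O(|\xi|^{-t/2})$.
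\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
Formula \eqref{eq:formula} follows from the first assertion and Lemma \ref{lem:LL}. For the first assertion, let $0<2\beta<t<s$. We prove the approximate extension property of order $\beta$ and then apply Lemma \ref{lem:iterate}.

In Section \ref{Sec3} take $\ell=\lceil q^{7R/t}\rceil$, so that $N^d\lessapprox q^m$. Since $t<\alpha(\nu)$, there are arbitrarily small $r$ with $\sup_x\nu(B(x,r))\le r^t$. The number $N$ is comparable to a fixed power of $q$. By Bertrand's postulate, we may let $q\to\infty$ along primes for which
\begin{equation}\label{eq:frostman}
\sigma(B(x,1/N))\lesssim N^{-t}\qquad\text{for all } x .
\end{equation}

\emph{Step 1: bounds for $F_\phi$.} The function $\sigma(\phi)+F_\phi$ is the convolution of the image of $\phi\sigma$ under $\Pi$ with the Dirichlet kernel of degree $5Q$. The modulus of this kernel is dominated by a trigonometric polynomial $M$ of degree at most $Q$ with $\int M\lesssim(\log q)^D$. To construct $M$, take in each variable a constant times the sum of the Fej\'er kernels of orders $2^i\le Q$.

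For fixed $\vt$, the function $x\mapsto M(\vt-\Pi x)$ is a non-negative trigonometric polynomial on $\T^d$ of degree at most $N$. Its mean is $\int M$, because $L(j)\ne0$ for $0<|j|\le Q$. By \eqref{eq:frostman} and \eqref{eq:PP} on $\T^d$, its $\sigma$-integral is $\lesssim N^{d-t}\int M$. Therefore
\begin{equation}\label{eq:F1}
\|F_\phi\|_1\lesssim(\log q)^D,\qquad \|F_\phi\|_\infty\lesssim N^{d-t}(\log q)^D\qquad(\phi\in\mathcal F).
\end{equation}

\emph{Step 2: choosing the subspace.} Let $P$ have degree at most $5Q$. By \eqref{eq:PP}, the mean of $|P|$ over any orbit of $\F_q^m$ is $\lesssim Jq^{-m}\|P\|_1\le q^R\|P\|_1$. Applying \eqref{eq:PP} to $P^R$ at a single point gives $\|P\|_\infty\lesssim q^{R+1}\|P\|_R$, and the same holds for $\Av_ZP$. We use Lemma \ref{lem:hash} for $|P|$ on each orbit and integrate over the orbits. If $Z$ is spanned by $u$ random vectors, we obtain
\begin{equation}\label{eq:hashT}
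\Ex\|\Av_ZP\|_\infty\lesssim q^{2R+1}\big(\|P\|_1+q^{-u}\|P\|_\infty\big).
\end{equation}

Let $u_1$ be the least integer with $q^{u_1}\ge N^{d-t}q^{8R}$, and let $Z_1$ be spanned by $u_1$ random vectors. By \eqref{eq:F1} and \eqref{eq:hashT}, $\Ex\|\Av_{Z_1}F_\phi\|_\infty\lesssim q^{3R}$.

A character that is non-trivial on $\F_q^m$ is trivial on $Z_1$ with probability $q^{-u_1}$. The other characters occurring in $F_\phi$ number $\lesssim Jq^{-m}\le q^R$, and their coefficients are $\lesssim\ell^{-t/2}$. Hence
\[
\Ex\|\Av_{Z_1}F_\phi\|_2^2\lesssim q^R\ell^{-t}+q^{-u_1}\|F_\phi\|_1\|F_\phi\|_\infty\lesssim q^{-6R}.
\]
By Markov's inequality we can fix $Z_1$ such that, for all $\phi\in\mathcal F$,
\[
\|\Av_{Z_1}F_\phi\|_\infty\lesssim q^{3R},\qquad \|\Av_{Z_1}F_\phi\|_1\lesssim q^{-3R}.
\]
Now apply \eqref{eq:hashT} to $P=\Av_{Z_1}F_\phi$ with $6R$ further random vectors. We obtain a subspace $Z\supset Z_1$ of dimension at most $u:=u_1+6R$ with
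\begin{equation}\label{eq:uniform}
\|\Av_ZF_\phi\|_\infty\lesssim q^{1-R}\le1/q\qquad(\phi\in\mathcal F).
\end{equation}
We have $q^{u-m}\lessapprox N^{d-t}q^{-m}\lessapprox N^{-t}$. In particular $u\le m$ when $R$ and $q$ are large, and we enlarge $Z$ to have dimension $u$. Then $\delta\lessapprox N^{-t/2}$.

\emph{Step 3: the new measure.} By \eqref{eq:uniform}, the estimate \eqref{eq:dual} holds again, and so does \eqref{eq:bessel}. Choose $\psi$ by Proposition \ref{prop:random}, and let $d\sigma''=W(x,\Pi x)\,d\sigma$. Then $\wh{\sigma''}-\wh\sigma=\sum_{n\ne0}[\omega_n,\Phi_n]$ is negligible. For $P\in\mathcal P$, \eqref{eq:transfer} and \eqref{eq:uniform} give
\[
\Big|\int v_a\cdot(P\circ\Pi)\,d\sigma''-\int v_aP\,d\varrho\Big|
=\Big|\sum_n\int P\,\Phi_n\,\Av_ZF_{v_a\omega_n}\Big|\lesssim\frac{\|P\|_1}q .
\]
Let $h=\sum_{\lambda\in\Lambda}c_\lambda e_\lambda$ and $P=\sum_{j\in\mathcal A}c_je(j\cdot\vt)$. Apply this estimate to the real and imaginary parts of $1$, $P$ and $|P|^2$. It follows that
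\[
\Big|\int|h+P\circ\Pi|^2\,d\sigma''-\int|h+P|^2\,d\varrho\Big|\lesssim\frac1q\Big(\sum|c_\lambda|^2+\sum|c_j|^2\Big).
\]
By Lemma \ref{lem:model}, $\G_{\sigma''}(\Lambda')$ is within $O(1/q)$ of $\G_\sigma(\Lambda)\oplus I$ in operator norm. In the same way, $\int|g-T\circ\Pi|^2\,d\sigma''\to2-2\kappa$, and the mass of $\sigma''$ tends to $1$. Let $\sigma'$ be the normalization of $\sigma''$. Since $\wh\sigma(\eta)=O(\br\eta^{-\beta})$, the function $\wh{\sigma'}-\wh\sigma$ is negligible too. So (E1), (E2) and the approximate form of (E3) hold for large $q$.
\end{proof}

\section{Construction of the extremal Salem sets}\label{Sec6}

We prove Theorem \ref{thm:main}(2). At each scale $2^{-k}$ we single out a periodic set of density about $2^{-ks/3}$. Every measure of Fourier dimension greater than $2s/3$ must give this set its fair share of mass. We arrange that $E$ meets it in only $O(2^{ks/3})$ cubes, so that one of them must be heavy.

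The set is obtained by random rounding, in the tradition of \cite{LP,SS}. As in \cite{LSX}, we use repeated convolutions to reach dimensions above $2$. Constants in this section are independent of $k$.

\subsection{A periodic test function}
Let $p_k=2^{\lfloor ks/(3d)\rfloor}$, so that $p_k^{-d}\asymp2^{-ks/3}$. For $\chi\in C_c^\infty(\R^d)$, Poisson summation gives
\[
\chi_k(x):=\sum_{n\in\Z^d}\chi(2^kx-p_kn)=p_k^{-d}\sum_{j\in\Z^d}\wh\chi(j/p_k)\,e(2^kj\cdot x/p_k).
\]
Let $\rho$ be a finite measure with $|\wh\rho(\eta)|\le C\br\eta^{-\gamma}$ on $\Z^d$, where $0<\gamma<d$. Since $p_k^{-d}\sum_{j\ne0}|\wh\chi(j/p_k)|\,|j/p_k|^{-\gamma}\lesssim1$, we obtain
\begin{equation}\label{eq:comb}
\int\chi_k\,d\rho=p_k^{-d}\,\wh\chi(0)\,\wh\rho(0)+O(C2^{-k\gamma}).
\end{equation}

\subsection{The Salem property}
Let $\pi$ be the $d$-fold convolution of Lebesgue measure on $[0,1]^d$. For $n\in\Z^d$, let $\pi_{k,n}$ be its image under $x\mapsto2^{-k}(x+n)$. Its support is the cube $I_{k,n}=2^{-k}(n+[0,d]^d)$, and
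\[
\wh{\pi_{k,n}}(\eta)=e(-2^{-k}n\cdot\eta)\,\wh{\pi_{k,0}}(\eta),\qquad |\wh{\pi_{k,0}}(\eta)|\le\min\{1,2^k/|\eta|\}^d .
\]
Each $\pi_{k-1,n}$ is a convex combination of measures $\pi_{k,n'}$, as one sees by subdividing each convolution factor.

Fix one of these measures, $\nu_*$, with support in $(0,1)^d$. Let $k_0$ be large and put $\nu_{k_0-1}=\nu_*$. For $k\ge k_0$ we shall construct non-negative combinations $\nu_k$ of the $\pi_{k,n}$, with decreasing supports, such that
\begin{equation}\label{eq:increment}
|\wh{\nu_k}(\eta)-\wh{\nu_{k-1}}(\eta)|\le k\,2^{-ks/2}\min\{1,2^k/|\eta|\}^d\qquad(\eta\in\Z^d).
\end{equation}
For any $0<\gamma<s/2$, the right side is at most $2^\gamma k\,2^{-k(s/2-\gamma)}\br\eta^{-\gamma}$. Fix $\gamma\in(s/3,s/2)$. If $k_0$ is large, every measure constructed so far then has mass in $[\frac12,\frac32]$ and Fourier coefficients bounded by $C_*\br\eta^{-\gamma}$, where $C_*$ does not depend on $k_0$.

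Call $n$ {\bf special} at level $k$ if it lies within distance $d+1$ of $p_k\Z^d$. Suppose that one of the measures constructed so far is written as $\sum a_n\pi_{k,n}$ with $a_n\ge0$. Using \eqref{eq:comb} with $\chi\ge\mathbf 1_{[-2d-1,2d+1]^d}$, we find
\begin{equation}\label{eq:special}
\sum_{n\text{ special}}a_n\lesssim2^{-ks/3}.
\end{equation}

Now write $\nu_{k-1}=\sum a_n\pi_{k,n}$. Let $h_n=2^{-2ks/3}$ if $n$ is special, and $h_n=2^{-ks}$ otherwise. If $a_n\ge h_n$, put $a_n'=a_n$. If $a_n<h_n$, let $a_n'=h_n$ with probability $a_n/h_n$ and $a_n'=0$ otherwise, independently for different $n$.

The variables $a_n'-a_n$ have mean zero and modulus at most $2^{-2ks/3}$. By \eqref{eq:special}, their variances sum to at most $\sum a_nh_n\lesssim2^{-ks}$. Bernstein's inequality gives
\[
\mathbb P\Big(\Big|\sum_n(a_n'-a_n)e(-2^{-k}n\cdot\eta)\Big|>k\,2^{-ks/2}\Big)\le4e^{-ck^2},
\]
with $c>0$ independent of $k$ and $k_0$. The sum depends only on $\eta$ modulo $2^k$, and $4\cdot2^{kd}e^{-ck^2}<1$ when $k_0$ is large. So for some outcome, $\nu_k=\sum a_n'\pi_{k,n}$ satisfies \eqref{eq:increment}. This completes the induction.

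Let $\nu$ be the normalized weak limit of the $\nu_k$, and let $E$ be its support. Summing \eqref{eq:increment} shows that $\dim_F\nu\ge s$. At level $k$, the set $E$ is covered by the cubes $I_{k,n}$ with $a_n'\ne0$, and each of them has $a_n'\ge h_n\ge2^{-ks}$. There are thus $O(2^{ks})$ such cubes, so $\dim_HE\le s$. Hence $E$ is a Salem set of dimension $s$. By \eqref{eq:special} applied to $\nu_k$, only $O(2^{ks/3})$ of these cubes have special index.

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $\mu$ be a probability measure on $E$ with $\dim_F\mu>2s/3$. Take a non-zero $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$. The estimate \eqref{eq:comb} holds for $\mu$ with some exponent greater than $s/3$. Therefore, for all large $k$, we have $\chi_k\le1$ and
\[
\int\chi_k\,d\mu\gtrsim2^{-ks/3}.
\]
A cube $I_{k,n}$ can meet the support of $\chi_k$ only if $n$ is special. So one of the $O(2^{ks/3})$ special cubes in the cover of $E$ has $\mu$-measure $\gtrsim2^{-2ks/3}$. This holds for every large $k$, and hence
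\[
\alpha(\mu)\le2s/3<\dim_F\mu .
\]
By Lemma \ref{lem:LL}, $\mu$ has no Fourier frame. \qed

\medskip
Applying Theorem \ref{thm:main}(1) to the measure $\nu$ above, we see that the largest Fourier dimension of a spectral measure on $E$ is exactly $2s/3$.

\end{document}
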